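\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PROP}{\textsc{prop}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfhB}{\tfrac12\mathsf{B}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\id}{1}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\pth}{\operatorname{pth}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\jcirc}[1]{\mathbin{{}_{#1}\circ}}

\begin{document}

\title[The minimal model of the bialgebra PROP]
{A short proof of Markl's theorem on the minimal model of the PROP for bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M85, 16T10, 18G10}

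\begin{abstract}
We give an elementary, self-contained proof of Markl's theorem on the
minimal model of the \PROP\ for bialgebras, including the genus bound
$(m-1)(n-1)$ (Theorem~\ref{main}). It rests on a basis, described in
Section~\ref{combs}, in which the differential is triangular and has
the boundary operator of a simplex as its leading part. The proof works
over the integers.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a \emph{bialgebra} we mean a module $V$ with a product
$\mu:V\ot V\to V$ and a coproduct $\Delta:V\to V\ot V$ satisfying
\begin{equation}\label{axioms}
\begin{gathered}
\mu(\mu\ot\id)=\mu(\id\ot\mu),\qquad
(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta,\\
\Delta\mu=(\mu\ot\mu)\,\sigma\,(\Delta\ot\Delta),
\end{gathered}
\end{equation}
where $\sigma$ exchanges the two middle factors. The ground ring may be
any commutative ring. Let $\sfB$ be the \PROP\ defined by these
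generators and relations, and $\sfhB$ the one obtained when the last
relation is replaced by $\Delta\mu=0$. A \emph{minimal model} of a
\PROP\ is a free \PROP\ with a decomposable differential, mapping to it
by a homology isomorphism.

Markl~\cite{M} proved, over a field of characteristic zero, that $\sfB$
has a minimal model with one generator $\xi^m_n$ for each
$(m,n)\neq(1,1)$. Its differential is a perturbation of the explicit
differential $\pa_0$ of a minimal model of $\sfhB$, and its value on
$\xi^m_n$ involves only graphs of genus at most $(m-1)(n-1)$. Our
purpose is to prove this theorem directly.

The proof in \cite{M} uses four ingredients: the Koszul property of the
$\frac12$\PROP\ underlying $\sfhB$, the exactness of the functor from
$\frac12$\PROP{s} to \PROP{s}, the acyclicity of a space of `special
elements', and a spectral sequence that computes the perturbed
homology. Markl and Voronov \cite[Theorem~32]{MV} gave a second proof,
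the simplest we know of, in which special elements are replaced by
graphs with $mn$ directed paths. The other three ingredients remain.
Merkulov and Vallette \cite{MeV} obtain a minimal model from their
theory of homotopy Koszul properads, and Saneblidze and Umble
\cite{SU,SU2} approach it through matrads and biassociahedra.

Here all four ingredients are replaced by one elementary statement,
Proposition~\ref{acyclic}. We use no Koszul duality, $\frac12$\PROP{s}
or spectral sequences, nor even the contractibility of associahedra.
The only fact taken from the literature is the description of free
\PROP{s} by graphs. There are two steps.

\smallskip
\textbf{Step 1.} We expand each $\xi^m_n$ into a comb of products and
coproducts. This identifies the basis of the free \PROP\ with pairs
$(G,S)$, where $G$ is a binary graph and $S$ is an \emph{arbitrary}
subset of a certain set of edges of $G$. Modulo lower terms, both $\pa_0$
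and its perturbations just delete one element of $S$. Acyclicity
follows at once.

\smallskip
\textbf{Step 2.} We build the differential by induction on the degree,
using graphs with exactly one directed path from each input to each
output. Counting paths bounds the genus of such a graph by $(m-1)(n-1)$.

\smallskip
Several ideas are borrowed. The perturbative strategy and the formulas
in low degrees are Markl's. The path grading is due to Kontsevich, and
its use for the present problem to \cite{M,MV}. The pairs $(G,S)$ are
modelled on the inclusion--exclusion resolution of Dotsenko and
Khoroshkin \cite{DK} for operads, which goes back to Anick \cite{A} and
has a dioperadic counterpart in \cite{K}. The cancellation in
Proposition~\ref{acyclic} is a simple case of algebraic Morse theory
\cite{S}, and Lemma~\ref{genus} is a form of McCabe's count of
independent paths in a flow chart \cite{Mc}. What we add is that Markl's
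free \PROP\ itself, in all genera, has a basis of this kind, with an
ordering that serves for $\pa_0$ and its perturbations simultaneously.

\section{Structure of the free PROP}\label{free}

Let $\Xi$ be the $\Sigma$-bimodule freely generated by symbols
$\xi^m_n$, for $m,n\geq1$ and $(m,n)\ne(1,1)$. The symbol $\xi^m_n$ has
degree $m+n-3$ and \emph{biarity} $(m,n)$, that is, $m$ outputs and $n$
inputs. Let $\Gamma=\Gamma(\Xi)$ be the free \PROP\ on $\Xi$ and
$\Gamma_k$ its part of degree $k$. We write $\mu=\xi^1_2$ and
$\Delta=\xi^2_1$.

A \emph{graph} will be a finite directed graph without directed cycles,
with numbered input and output legs, and with numbered inputs and
outputs at each vertex. Each vertex has the biarity of some $\xi^m_n$.
Graphs may be disconnected, and a component may be a single edge with
no vertex. Edges point upwards. Every vertex can be reached from an
input leg, so graphs have no nontrivial automorphisms. They therefore
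form a basis of $\Gamma$, each determined up to the Koszul sign given by
an ordering of its vertices (see \cite[Section~2]{MV}). The
\emph{decomposables} are spanned by graphs with at least two vertices.

A derivation $D$ of degree $-1$ may be prescribed arbitrarily on the
$\xi^m_n$. It acts on a graph by substitution into one vertex at a time,
with the sign rule $D(a\circ b)=Da\circ b+(-1)^{|a|}a\circ Db$. Its
square is again a derivation.

The \emph{genus} $\gen(X)$ of a graph $X$ is its first Betti number. A
\emph{path} is a directed path from an input leg to an output leg, and
the \emph{path grading} $\pth(X)$ is the number of paths.

\begin{definition}
A graph is \emph{single-path} if each input leg is joined to each output
leg by exactly one path. We denote by $P\subset\Gamma$ the span of the
single-path graphs of positive genus.
\end{definition}

Single-path graphs are connected. The following is therefore clear.
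\begin{equation}\label{subst}
\parbox{0.85\textwidth}{\emph{Substituting a single-path graph $Y$ for a
vertex of a graph $X$ induces an endpoint-preserving bijection on paths,
and raises the genus by $\gen(Y)$.}}
\end{equation}

\begin{lemma}\label{genus}
A connected graph $X$ of biarity $(m,n)$ satisfies
\[
\gen(X)\leq\pth(X)-m-n+1 .
\]
Consequently $\gen(X)\le\pth(X)$ for every graph, and
$\gen(X)\le(m-1)(n-1)$ for a single-path graph of biarity $(m,n)$.
\end{lemma}

\begin{proof}
We may assume that $X$ has $N\geq1$ vertices and $E$ internal edges.
Start with $n$ parallel edges and attach the vertices one at a time,
from the bottom up. At least one path arrives at each new vertex $A$,
and it can be continued in $\out(A)$ ways, where $\out(A)$ is the number
of outputs of $A$. Hence
\[
\pth(X)\geq n+\sum_A(\out(A)-1)=n+(E+m)-N=n+m+\gen(X)-1 .
\]
For the two consequences, sum over components, respectively put
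$\pth(X)=mn$.
\end{proof}

Write $a\circ_i b$ for $b$ attached to the $i$th input of $a$, and
$a\jcirc{j}b$ for $a$ attached to the $j$th output of $b$. The
unperturbed differential is the derivation given by
\begin{equation}\label{d0}
\begin{split}
\pa_0\xi^m_n={}&(-1)^m\,\xi^m_1\circ\xi^1_n
+\sum(-1)^{i(s+1)+m+n+1}\,\xi^m_u\circ_i\xi^1_s\\
&+\sum(-1)^{j(t+1)+1}\,\xi^t_1\jcirc{j}\xi^v_n .
\end{split}
\end{equation}
The first term is present only if $m,n\ge2$. The first sum runs over
$u,s\geq2$ with $u+s=n+1$ and $1\le i\le u$, the second over $t,v\geq2$
with $t+v=m+1$ and $1\le j\le v$.

\begin{lemma}\label{square}
$\pa_0^2=0$.
\end{lemma}

\begin{proof}
The terms of \eqref{d0} are exactly the planar single-path trees with
two vertices. Subtrees and contractions of single-path trees are
single-path. So $\pa_0^2\xi^m_n$ is a sum of planar single-path trees
with three vertices, each occurring twice, once for each internal edge.
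It remains to compare signs.

Order the $m+n-2$ gaps between neighbouring legs by listing the output
gaps from left to right, then the input gaps from right to left. Assign
each gap to the vertex where the branches of its two legs meet. A vertex
$A$ receives $|A|+1$ gaps. Let $\epsilon(A,B,\dots)$ be the sign of the
shuffle that lists first the gaps of $A$, then those of $B$, and so on.
For the three kinds of terms in \eqref{d0}, with $A$ above $B$, the sign
$\epsilon(A,B)$ is $1$, $(-1)^{(s-1)(i-1)}$ and $(-1)^{(t-1)(j-1)}$.
Thus in each case the coefficient in \eqref{d0} is
$(-1)^{|A|}\epsilon(A,B)$.

For a tree $T$ with three vertices, let $T_{ABC}$ denote $T$ with its
vertices ordered as shown. The expression
\[
[A,B,C]:=(-1)^{|B|}\epsilon(A,B,C)\,T_{ABC}
\]
is skew-symmetric in $A,B,C$. If $T$ arises by splitting the lower
vertex of a term of \eqref{d0} into $B$ over $C$, the contribution is
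$[A,B,C]$, because the Leibniz sign cancels $(-1)^{|A|}$. If it arises by
splitting the upper vertex, of degree $|A|+|B|+1$, into $A$ over $B$,
the contribution is $-[A,B,C]$. For the three possible shapes of $T$,
the two contributions therefore add up to
\[
[A,B,C]-[A,B,C],\quad -[A,B,C]-[A,C,B],\quad [A,B,C]+[B,A,C],
\]
and each of these is zero.
\end{proof}

\begin{remark}
Formula \eqref{d0} is that of \cite[Section~2]{M}, read with $u,v\ge2$
as in the examples there, except for a factor $(-1)^{n+1}$ in the first
sum. Some such correction of the signs in the arXiv text is needed: without it,
$\xi^1_3\circ_1(\mu\circ_1\mu)$ has coefficient $2$ in $\pa_0^2\xi^1_5$.
The choice of correction is immaterial. We shall use only that the
coefficients are $\pm1$, that $\pa_0^2=0$, and the values on
$\xi^1_3,\xi^3_1,\xi^2_2,\xi^2_3,\xi^3_2$, which agree with \cite{M}.
\end{remark}

\section{Main theorem and the first terms of the differential}

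\begin{theorem}\label{main}
The dg-\PROP\ $(\Gamma(\Xi),\pa_0)$ is a minimal model of $\sfhB$.
Moreover, there are derivations $\pa_1,\pa_2,\dots$ of degree $-1$ such
that
\begin{itemize}
\item[(i)] $\pa_g$ raises the genus by $g$ and preserves the path grading;
\item[(ii)] $\pa_g(\xi^m_n)=0$ for $g>(m-1)(n-1)$;
\item[(iii)] $(\Gamma(\Xi),\pa)$, with $\pa=\pa_0+\pa_1+\pa_2+\cdots$, is
a minimal model of $\sfB$.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{proof}. We look for $\pa$ in the
following class, which also contains $\pa_0$.

\begin{definition}
A derivation $D$ of degree $-1$ is \emph{admissible} if
$D\xi^m_n-\pa_0\xi^m_n\in P$ for all $m,n$.
\end{definition}

If $D$ is admissible, then \eqref{subst} shows that $D(P)\subset P$, and
that $D-\pa_0$ maps every single-path graph into $P$.

Put $\alpha=\xi^1_3$, $\eta=\xi^2_2$, $L=\mu(\mu\ot\id)$ and
$R=\mu(\id\ot\mu)$. For $f,g$ with two outputs each, let
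$f*g=(\mu\ot\mu)\,\sigma\,(f\ot g)$. The axioms \eqref{axioms} suggest
the values
\begin{equation}\label{low}
D\alpha=L-R,\quad
D\xi^3_1=(\Delta\ot\id)\Delta-(\id\ot\Delta)\Delta,\quad
D\eta=\Delta\mu-\Delta*\Delta .
\end{equation}

\begin{lemma}\label{start}
There is an admissible derivation $D$ satisfying \eqref{low} such that
$D^2=0$ on all generators of degree at most $2$.
\end{lemma}

\begin{proof}
The values \eqref{low} are allowed, since $\Delta*\Delta\in P$. Put
$D=\pa_0$ on all generators other than $\eta$, $\xi^2_3$ and $\xi^3_2$.
Then $D^2=\pa_0^2=0$ on $\xi^1_4$ and $\xi^4_1$, and $D^2=0$ in degrees
below $2$ trivially. Next,
$\pa_0\xi^2_3=\Delta\alpha-\eta(\mu\ot\id)+\eta(\id\ot\mu)$, so
\[
D\pa_0\xi^2_3=(\Delta\mu)*\Delta-\Delta*(\Delta\mu).
\]
For $f,g$ of biarity $(1,3)$, let $\langle f,g\rangle$ be obtained from
$\Delta\ot\Delta\ot\Delta$ by feeding the three first outputs to $f$ and
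the three second outputs to $g$. Then
$(\Delta*\Delta)*\Delta=\langle L,L\rangle$ and
$\Delta*(\Delta*\Delta)=\langle R,R\rangle$. Hence the element
\[
y=\eta*\Delta-\Delta*\eta+\langle\alpha,L\rangle+\langle R,\alpha\rangle\in P
\]
satisfies
\[
Dy=D\pa_0\xi^2_3-\langle L,L\rangle+\langle R,R\rangle
+\langle L-R,L\rangle+\langle R,L-R\rangle=D\pa_0\xi^2_3 .
\]
Set $D\xi^2_3=\pa_0\xi^2_3-y$. Turning graphs upside down preserves $P$,
commutes with $D$ on $\Gamma_1$, and takes $\pa_0\xi^2_3$ to
$-\pa_0\xi^3_2$. So we may take for $D\xi^3_2$ the reflection of
$-D\xi^2_3$.
\end{proof}

\section{Calculus of combs}\label{combs}

A graph is \emph{binary} if all its vertices are $\mu$ or $\Delta$. An
internal edge of a binary graph is \emph{active} if it is the internal
edge of a subgraph
\[
\mu\circ_1\mu,\qquad \Delta\circ\mu\qquad\text{or}\qquad
\Delta\jcirc{1}\Delta .
\]
In other words, it runs from the first output of a vertex to the first
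input of another, but not from a $\Delta$ to a $\mu$.

The \emph{comb} $C^m_n$ is the planar tree made of $n-1$ vertices $\mu$
followed by $m-1$ vertices $\Delta$, each joined to the next by an
active edge. It is single-path, has biarity $(m,n)$, and has
$m+n-3=|\xi^m_n|$ internal edges. We call a term of \eqref{d0}
\emph{leading} if it is the first term, or has $i=1$, or has $j=1$.

\begin{lemma}\label{pairs}
Given a graph $X$, replace each vertex by the comb of the same biarity.
Let $G$ be the resulting graph and $S$ the set of internal edges of these
combs. Then $X\mapsto(G,S)$ is a bijection from graphs to pairs
consisting of a binary graph and a set of its active edges. The degree
of $X$ is $|S|$. The substitutions of a leading term for a vertex of $X$
give exactly the graphs $(G,S\setminus\{e\})$, once for each $e\in S$.
\end{lemma}

\begin{proof}
Let $(G,S)$ be any such pair. At most one active edge enters a vertex,
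and at most one leaves it. So $S$ links the vertices of $G$ into
disjoint directed chains, some of which may be single vertices. No
active edge leads from a $\Delta$ to a $\mu$, so each chain is a comb.
Contract each of these combs to a vertex. Since every input of a comb is
joined to every output, a directed cycle in the result would lift to one
in $G$. The result is thus a graph, and this construction is inverse to
the given one.

The degree is $|S|$ because $C^m_n$ has $|\xi^m_n|$ internal edges.
Finally, an internal edge of $C^m_n$ divides it into two combs, joined
as in a leading term of $\pa_0\xi^m_n$, and each leading term comes from
exactly one edge.
\end{proof}

From now on we write graphs as pairs $(G,S)$.

\begin{example}
The comb $C^2_3=\Delta\mu(\mu\ot\id)$ has two active edges. The four
subsets $S$ give $\xi^2_3$, its two leading terms $\Delta\alpha$ and
$\eta(\mu\ot\id)$, and $C^2_3$ itself.
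\end{example}

We now order graphs so that all other terms are smaller. When a path
enters a vertex of biarity $(m,n)$ through input $a$ and leaves it
through output $b$, charge it $(n-a)+(m-b)$. Let $w(X)$ be the total
charge of all paths of $X$. The \emph{height} of $X$ is the pair
\[
\bigl(\pth(X)-\gen(X),\ w(X)\bigr).
\]
By Lemma~\ref{genus}, heights are pairs of non-negative integers. We
compare them lexicographically, so they are well-ordered.

\begin{lemma}\label{triangular}
The height of $(G,S)$ depends only on $G$. For every admissible $D$,
\begin{equation}\label{key}
D(G,S)=\sum_{e\in S}\pm\,(G,S\setminus\{e\})
+\text{\rm graphs of smaller height}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{subst}, substituting a graph from $P$ for a vertex preserves
$\pth$ and raises $\gen$, so it lowers the height. Substituting a term
of \eqref{d0} preserves both $\pth$ and $\gen$, and we must examine $w$.

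In $\xi^m_u\circ_i\xi^1_s$, the path from input $a$ to output $b$ is
charged $(n-a)+(m-b)$ if $a\geq i$, and $s-1$ less if $a<i$.
Symmetrically, in $\xi^t_1\jcirc{j}\xi^v_n$ it is charged $(n-a)+(m-b)$
if $b\geq j$, and $t-1$ less if $b<j$. In $\xi^m_1\circ\xi^1_n$ it is
always charged $(n-a)+(m-b)$. Every edge of a graph lies on a path, so
leading terms preserve $w$ and all other terms lower it. Both assertions
now follow from Lemma~\ref{pairs}.
\end{proof}

\section{Acyclicity}

\begin{proposition}\label{acyclic}
Let $W$ be $\Gamma$ or $P$, let $k\geq1$, and let $D$ be an admissible
derivation with $D^2=0$ on $\Gamma_{k+1}$. Then every $z\in W_k$ with
$Dz=0$ belongs to $D(W_{k+1})$.
\end{proposition}

\begin{proof}
The space $W$ is $D$-stable and, by \eqref{subst}, whether $(G,S)$ lies
in $W$ depends only on $G$. In each binary graph $G$ that has an active
edge, choose one and call it $e_G$. Among the pairs $(G,S)\in W$ with
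such a $G$, let those with $e_G\in S$ span $W^+$, and those with
$e_G\notin S$ span $W^-$. In positive degrees, $W=W^+\oplus W^-$. Let
$\pi:W\to W^-$ be the projection that kills all other basis elements.

For $(G,S)\in W^+$, formula \eqref{key} gives
\[
\pi D(G,S)=\pm\,(G,S\setminus\{e_G\})+\text{graphs of smaller height}.
\]
Removing $e_G$ is a height-preserving bijection from the basis of $W^+$
to that of $W^-$. Hence $\pi D:W^+\to W^-$ is an isomorphism. It is
injective, as one sees from the terms of greatest height, and it is
surjective by induction on the height.

Choose $y\in W^+_{k+1}$ with $\pi Dy=\pi z$. Then $z-Dy$ lies in $W^+$
and is killed by $D$. By injectivity, $z=Dy$.
\end{proof}

\section{Proof of the main theorem and concluding remarks}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $r\geq2$ and that $D$ is an admissible derivation with
$D^2=0$ on the generators of degree at most $r$, and hence on $\Gamma_r$.
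Lemma~\ref{start} provides one for $r=2$. For each generator
$\xi=\xi^m_n$ of degree $r+1$, Lemma~\ref{square} gives
\[
z:=D\pa_0\xi=(D-\pa_0)\pa_0\xi\in P_{r-1},
\]
and $Dz=0$ because $\pa_0\xi\in\Gamma_r$. By Proposition~\ref{acyclic},
$z=Dy$ for some $y\in P_r(m,n)$. Redefine $D\xi:=\pa_0\xi-y$. The new
derivation is admissible, is unchanged in degrees at most $r$, and
satisfies $D^2\xi=0$. Induction on $r$ yields an admissible derivation
$\pa$ that satisfies \eqref{low} and $\pa^2=0$.

For $g\geq1$, let $\pa_g$ be the derivation that sends $\xi^m_n$ to the
genus $g$ part of $\pa\xi^m_n$. This part is a combination of
single-path graphs, so (i) follows from \eqref{subst} and (ii) from
Lemma~\ref{genus}. A graph of positive genus has at least two vertices,
so $\pa$, like $\pa_0$, is decomposable.

By Proposition~\ref{acyclic} with $W=\Gamma$, neither $\pa$ nor $\pa_0$
has homology in positive degrees. In degree zero, $\Gamma_0$ is the free
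\PROP\ on $\mu$ and $\Delta$. A graph of degree one has one vertex
$\alpha$, $\xi^3_1$ or $\eta$, and its other vertices are binary. Hence
$\pa\Gamma_1$ is the ideal generated by the three elements \eqref{low},
and $\Gamma_0/\pa\Gamma_1=\sfB$. In the same way,
$\Gamma_0/\pa_0\Gamma_1=\sfhB$. The projections onto these quotients are
the required homology isomorphisms.
\end{proof}

\noindent\textbf{Concluding remarks.}
Once the edges $e_G$ are chosen, the induction step is the finite
recursion
\[
\pa\xi=\pa_0\xi-(\pi\pa|_{P^+})^{-1}\pi\,\pa\pa_0\xi ,
\]
in which the map being inverted is triangular with diagonal entries
$\pm1$. In particular, $\pa$ has integer coefficients. Integrality was
noted in \cite{M2} as a consequence of a description of the model by
polytopes.

No normal form for $\sfB$ was assumed, and the argument produces one.
The proof of Proposition~\ref{acyclic} shows that every element of
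$\Gamma_1$ is congruent, modulo boundaries, to an element of
$\Gamma_1^+$. So $\pi$ maps $\pa\Gamma_1=\pa\Gamma_1^+$ isomorphically
onto $\Gamma_0^-$, and the binary graphs without active edges form a
basis of $\sfB$. These graphs consist of iterated coproducts, a
permutation and iterated products, all bracketed to the right. This is
the basis of Enriquez and Etingof \cite{EE}.

We have not shown that the differential constructed here takes values
among the special elements of \cite{M}. That property belongs to
Markl's construction and is not part of the statement of his theorem.

\end{document}
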